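# A short proof that the Elo model with varying strength has a steady state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Düring, Evans and Wolfram that their Elo-type Fokker–Planck equation has a smooth steady state with an exponential moment. We choose a measure carried by the maximum points of a function built from that same measure. The second derivative test then gives approximate stationarity and tightness in one inequality, and no linear equation has to be solved. Section 2 contains the whole proof. An independent appendix concerns the meaning of the smoothness hypothesis.

## 1. The result

Write $z=(x,y)$ for the pair (strength, rating). Fix $\gamma,\sigma>0$ and put $D=\sigma^2/2$ and $\kappa=\gamma/D$. For an odd function $b$ and a probability measure $\mu$ on $\mathbb R^2$, let
$$a_1^\mu(x)=\int b(x-x')\,d\mu(z'),\qquad a_2^\mu(y)=\int b(y-y')\,d\mu(z').$$
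The equation is
$$\partial_t f=-\partial_y\big((a_1^f-a_2^f)f\big)+\partial_x\big(D\,\partial_xf+\gamma a_1^f f\big).$$
Set
$$B_\mu=(-\gamma a_1^\mu,\ a_1^\mu-a_2^\mu),\qquad L_\mu\varphi=D\varphi_{xx}+B_\mu\cdot\nabla\varphi .$$
A *steady state* is a probability measure $f$ such that
$$\int L_f\varphi\,df=0\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^2).\tag{1}$$

### Previous work

The model is due to Düring, Torregrossa and Wolfram [2] and extends that of Jabin and Junca [3]. Düring, Evans and Wolfram [1, Theorem 3.1] state that a smooth steady state with an exponential moment exists if $b$ is odd, smooth and satisfies
$$|1-b(|t|)|\le Ce^{-\alpha\langle t\rangle}\quad\text{for some }C,\alpha>0.\tag{H}$$

To my knowledge, theirs is the only earlier proof. It applies Schauder's theorem to the map $G$ that sends $\mu$ to the invariant measure of $L_\mu$. Defining $G$ uses Harris's theorem, Malliavin's theorem and the Stroock–Varadhan support theorem. Its continuity uses a coupling, interpolation inequalities and weighted hypoelliptic estimates. The general existence results of [4] assume uniform ellipticity and do not apply.

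One step of [1] also needs repair. The proof of its Proposition 3.2 asserts, for an exponential moment $\|\cdot\|_\beta$ and large $M$, that $\|\mu\|_\beta\le M$ implies $\|G(\mu)\|_\beta\le CM^\eta$ with $\eta<1$. But all translates of a steady state are fixed by $G$, and their moments are unbounded.

### The meaning of "smooth"

In [1], smoothness of $b$ is used in the sense that all its derivatives are bounded, as for the model kernel $\tanh(ct)$. Lemma 3.13 there uses $\sup|(a_i^\mu)'|<\infty$, and Lemma 3.7 uses that $a_i^\mu\in C^\infty$ for every $\mu$. The latter property is equivalent to boundedness of all derivatives of $b$: apply the closed graph theorem to $\nu\mapsto b*\nu$, from finite measures to $C^n[-1,1]$, and take Dirac masses.

We use the word in the same sense. This convention cannot simply be dropped. The appendix shows that the statement is false for some $C^\infty$ kernels satisfying (H) whose derivative is unbounded.

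### What is new

**Theorem 1.** *Let $b$ be continuous and odd, with $b(t)\to1$ as $t\to+\infty$.*

*(a) A steady state exists.*

*(b) Every steady state $f$ satisfies $\int e^{\beta|z|}\,df<\infty$ for some $\beta>0$.*

*(c) If $b$ is smooth in the above sense, every steady state has a $C^\infty$ density.*

This contains the theorem of [1]. It needs neither the rate in (H) nor monotonicity of $b$, which [1] uses tacitly in Lemmas 3.4 and 3.7. The main simplification is Step 2 below, which replaces the entire study of $G$.

Besides Prokhorov's theorem, the proof uses two classical results. They take the places of Schauder's and Malliavin's theorems in [1].

* **Kakutani–Fan–Glicksberg** [5]. Let $S$ be a nonempty compact convex subset of a Hausdorff locally convex space. A correspondence $T:S\rightrightarrows S$ with closed graph and nonempty convex values has a point $\mu\in T(\mu)$.
* **Hörmander** [6, Theorem 1.1]. Let $X_0,X_1$ be smooth real vector fields which, with their iterated brackets, span at every point. If $c$ is smooth, every distributional solution of $(X_1^2+X_0+c)f=0$ is $C^\infty$.

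Several ingredients are borrowed. The quadratic form in Step 1 is a variant of the one in [1]. Symmetrisation, centring at the mean (compare [4]) and the Lyapunov argument of Step 3 are standard. The fixed point in Step 2 is a Cournot–Nash equilibrium, obtained as in Mas-Colell [7]. Kakutani's theorem has also been applied to McKean–Vlasov invariant measures in [8].

## 2. Proof of Theorem 1

Let $M=\sup|b|$ and $k(z)=B_{\delta_0}(z)=(-\gamma b(x),\,b(x)-b(y))$. The field $k$ is odd, bounded and continuous, and $B_\mu=k*\mu$. Hence
$$\int L_\mu\varphi\,d\mu=\iint\big[D\varphi_{xx}(z)+k(z-z')\cdot\nabla\varphi(z)\big]\,d\mu(z)\,d\mu(z').\tag{2}$$
For $\varphi\in C_c^\infty$, this quantity is weakly continuous in $\mu$ and bounded by $C\|\varphi\|_{C^2}$. It is unchanged when $\mu$ and $\varphi$ are translated together.

Since the drift is bounded, a cutoff extends (1) to all smooth $\varphi$ that are bounded together with their first and second derivatives.

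### Step 1. A quadratic form

Consider the positive definite form
$$V(z)=\frac{(2M+1)x^2+(x+\gamma y)^2}{2\gamma}.$$
Direct computation gives
$$B_\mu\cdot\nabla V=-(2M+1)\,x\,a_1^\mu(x)-x\,a_2^\mu(y)-\gamma\,y\,a_2^\mu(y).$$
By dominated convergence, $a_i^\mu(t)\to\pm1$ as $t\to\pm\infty$. So $t\,a_i^\mu(t)-|t|/2$ is bounded below. Also $|a_2^\mu|\le M$. With $c=\min(1,\gamma)/2$, we get
$$B_\mu\cdot\nabla V\le C_\mu-c|z|.\tag{3}$$

Now let $\mu$ have compact support and mean $m_\mu$. Since $k$ is odd and $\nabla V$ is linear,
$$\int B_\mu\cdot\nabla V\,d\mu=\frac12\iint (k\cdot\nabla V)(z-z')\,d\mu(z)\,d\mu(z').$$
Apply (3) to $k=B_{\delta_0}$, and then Jensen's inequality in $z'$. As $V_{xx}$ is constant,
$$\int L_\mu V\,d\mu\le C_*-\frac c2\int|z-m_\mu|\,d\mu,\tag{4}$$
where $C_*$ does not depend on $\mu$.

### Step 2. Existence

Choose a sequence $(\varphi_j)$ that is dense in $C_c^\infty(\mathbb R^2)$ for the $C^2$ norm, and fix $n\ge1$. For compactly supported $\mu$, let $\bar\mu$ be its translate with mean zero. Define
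$$e_j(\mu)=\int L_{\bar\mu}\varphi_j\,d\bar\mu,\qquad 
\Phi_\mu(z)=n\sum_{j=1}^n e_j(\mu)\,\varphi_j(z-m_\mu)-V(z).$$
The first term of $\Phi_\mu$ is bounded in absolute value by a constant $S_n$ independent of $\mu$. Comparing with $z=0$, we see that $\Phi_\mu$ attains its maximum over $\mathbb R^2$, and only at points of the compact set $K=\{V\le2S_n\}$.

Let $\mathcal P(K)$ be the weakly compact convex set of probability measures on $K$. For $\mu\in\mathcal P(K)$, put
$$T(\mu)=\Big\{\nu\in\mathcal P(K):\ \int\Phi_\mu\,d\nu=\max_K\Phi_\mu\Big\}.$$
These sets are nonempty and convex. The graph of $T$ is closed, because $\mu\mapsto\Phi_\mu$ is continuous from $\mathcal P(K)$ to $C(K)$. So there is $\mu=\mu_n$ with $\mu\in T(\mu)$.

This measure is carried by the global maximum points of $\Phi_\mu$. At such points $\nabla\Phi_\mu=0$ and $\partial_x^2\Phi_\mu\le0$, so $L_\mu\Phi_\mu\le0$. Integrating and using the translation invariance of (2),
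$$0\ge\int L_\mu\Phi_\mu\,d\mu=n\sum_{j=1}^ne_j(\mu)^2-\int L_\mu V\,d\mu .$$
By (4),
$$\boxed{\ n\sum_{j=1}^ne_j(\mu_n)^2+\frac c2\int|z|\,d\bar\mu_n\le C_*.\ }$$

The second term shows that $(\bar\mu_n)$ is tight, so a subsequence converges weakly to a probability measure $f$. The first term shows that $e_j(\mu_n)\to0$ for every $j$. By continuity of (2), $\int L_f\varphi_j\,df=0$ for every $j$, and density gives (1). This proves (a).

### Step 3. The exponential moment

Let $f$ be any steady state and write $L=L_f$. We use the chain rule
$$Lh(\Psi)=h'(\Psi)\,L\Psi+Dh''(\Psi)\,\Psi_x^2.$$
The function $U=\sqrt{1+V}$ is comparable to $1+|z|$, and $U_x$ is bounded. By (3), there is $\delta>0$ with $LU\le LV/(2U)\le-2\delta$ outside a compact set.

Choose $\beta>0$ with $D\beta\sup U_x^2\le\delta$, and put $H=e^{\beta U}$. Then, for some $C>0$,
$$LH=\beta H\,(LU+D\beta U_x^2)\le C-\beta\delta H\quad\text{on }\mathbb R^2.$$
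Let $h$ be smooth, concave and eventually constant, with $h(t)=t$ for $t\le N$. Testing (1) with $h(H)$ gives
$$0\le\int h'(H)\,LH\,df\le C-\beta\delta\int_{\{H\le N\}}H\,df.$$
Letting $N\to\infty$ gives $\int H\,df<\infty$, which proves (b).

### Step 4. Smoothness

Write $a_i=a_i^f$, and let $u$ be the $x$-marginal of $f$. Testing (1) with $\psi(x)$, where $\psi'\in C_c^\infty(\mathbb R)$, gives
$$u'=-\kappa a_1u,\qquad a_1=b*u,\tag{5}$$
in distributions. Thus $u'$ is a finite measure, so $u$ has a density.

We claim that $\|u^{(n)}\|_1\le n!\,(\kappa M)^n$ for all $n$. This holds for $n=0$. If it holds up to order $n$, then $\|a_1^{(j)}\|_\infty\le M\|u^{(j)}\|_1$ for $j\le n$, and Leibniz's rule gives
$$\|u^{(n+1)}\|_1\le\kappa M\sum_{j=0}^n\binom nj\|u^{(j)}\|_1\|u^{(n-j)}\|_1\le(n+1)!\,(\kappa M)^{n+1}.$$
Hence $\|a_1^{(n)}\|_\infty\le M\,n!\,(\kappa M)^n$, and $a_1$ is real analytic. It is not constant, since its limits are $\pm1$. So at each $x$ we have $a_1^{(n)}(x)\ne0$ for some $n\ge1$. (If $b'>0$, one can skip this paragraph and take $n=1$.)

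Under the hypothesis of (c), $a_2$ is smooth too. Put $X_1=\sqrt D\,\partial_x$ and $X_0=-B_f\cdot\nabla$. Then (1) reads
$$(X_1^2+X_0-\operatorname{div}B_f)f=0.$$
The $n$-fold bracket of $\partial_x$ with $X_0$ is $a_1^{(n)}(x)\,(\gamma\partial_x-\partial_y)$. Together with $\partial_x$, these brackets span $\mathbb R^2$ at every point. Hörmander's theorem gives (c). ∎

## Appendix. Why the convention on smoothness is needed

Nothing above depends on this appendix.

**Proposition 2.** *There are $\gamma,\sigma>0$ and an odd $b\in C^\infty(\mathbb R)$ satisfying (H) for which no steady state with finite first moment has a $C^\infty$ density.*

We make the $y$-marginal concentrate at a point $y_0$. A tiny steep step of $b$ at distance $d$ copies this concentration to $y_0+d$. The mirror step at $-d$ then makes $a_2$ steep at $y_0$.

We allow $b(+\infty)=\eta>0$, since dividing $b$ and $D$ by $\eta$ restores the limit $1$. A *state* means a steady state with finite first moment whose marginals $u,v$ have median $0$. By translation invariance it suffices to consider states.

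Testing with cutoffs of $x^2$ and $(y+x/\gamma)^2$ gives
$$\int xa_1\,df=\frac1\kappa,\qquad \gamma\int ya_2\,df=\frac1\kappa-\int xa_2\,df.$$
Suppose that $\gamma,\kappa\ge1$, $|b|\le M$, and $b\ge\eta/2$ on $[3,\infty)$. Symmetrising the left sides as in Step 1 bounds first $\int|x|\,df$ and then $\int|y|\,df$. Thus
$$\int|z|\,df\le C(M,\eta).\tag{6}$$

### A.1. A base kernel

**Claim.** *There are $\kappa,\gamma\ge1$, $s>0$, a smooth even $2$-periodic function $r\ge1$, and a smooth odd $b_0$ with $|b_0|\le1$ and $b_0=1$ on $[3,\infty)$, such that every state of $b_0$ satisfies*
$$\max(r*u)>\max(r*v)+3s.\tag{7}$$

*Proof.* Let $b_*(t)=t-\operatorname{sgn}t$ for $|t|\le2$, and $b_*(t)=\operatorname{sgn}t$ otherwise. For a probability density $q$,
$$(b_**q)'(t)=\int_{t-2}^{t+2}q-2q(t)\le1-2q(t).\tag{8}$$
If densities $q_n$ converge weakly to $q$, then $b_**q_n\to b_**q$ uniformly. Indeed, $b_*$ has bounded variation and the distribution functions converge uniformly. We also need the following fact.

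($*$) If $q\le\frac12$ has median $0$ and $b_**q=0$ on its support, then $q=q_0:=\frac12\mathbf 1_{[-1,1]}$.

Since $b_**q\to1$ at $+\infty$, the support has a right endpoint $t_0$. There $\int_0^2(2-t)q(t_0-t)\,dt=1$, which forces $q=\frac12$ on $[t_0-2,t_0]$. This proves ($*$).

*Choice of $\kappa$ and $r$.* Let $\mathcal U_\kappa$ be the set of probability densities with median $0$ and finite first moment that solve $u'=-\kappa(b_**u)u$. Their first moments are bounded as in (6). By (8), $g=-\log(2u)$ satisfies
$$g''\le\kappa(1-e^{-g})\le\kappa g.$$
At a minimum point $x_0$ of $g$, this gives $g(x_0)\ge0$, so $u\le\frac12$. It also gives $g(x)\le g(x_0)\cosh(\sqrt\kappa(x-x_0))$. Since $g\ge\log2$ somewhere within distance $2$ of $x_0$, we obtain $u\le\frac12-ce^{-2\sqrt\kappa}$ with an absolute constant $c>0$.

As $\kappa\to\infty$, every weak limit of elements of $\mathcal U_\kappa$ equals $q_0$, by ($*$). We have $b_**q_0\ge\frac7{16}$ on $[\frac32,\infty)$. So for large $\kappa$, $u(x)\le e^{-\kappa(|x|-3/2)/4}$ when $|x|\ge\frac32$. The periodisation $P_u(x)=\sum_{j\in\mathbb Z}u(x+2j)$ therefore satisfies
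$$P_u(0)\le\tfrac12-ce^{-2\sqrt\kappa}+O(e^{-\kappa/8}).$$
Fix $\kappa$ so large that the right side is below $\frac12$.

The functions $P_u$ have mean $\frac12$. They are uniformly Lipschitz, because $|P_u'|\le\kappa P_u$. Hence their maxima exceed $\frac12$ by a uniform amount. Let $r$ be $1$ plus the periodisation of a sufficiently narrow even mollifier. Then $r*q_0=\frac32$, while $\max(r*u)\ge\frac32+4s$ on $\mathcal U_\kappa$ for some $s>0$.

*Choice of $\gamma$.* Let $b_0=b_**\theta*\theta$, where $\theta$ is an even mollifier supported in $[-1/\gamma,1/\gamma]$. Let $\gamma\to\infty$ with $\kappa$ fixed, and take any sequence of states. By (6), their marginals converge weakly along a subsequence, to $u_\infty$ and $v_\infty$ say. By (5) the densities $u$ are uniformly Lipschitz, and $u_\infty\in\mathcal U_\kappa$. It suffices to show that $v_\infty=q_0$.

Each state $f$ is smooth by Theorem 1. The formal adjoint of $L=L_f$ satisfies $L^*f=0$ and $L^*u=a_2'u$. For $\frac23\le p<1$, the function $F=f^pu^{1-p}$ is concave and $1$-homogeneous in $(f,u)$. Hence
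$$L^*F\le(1-p)a_2'F$$
in distributions. (To handle zeros of $f$, first replace $f$ by $f+\varepsilon u$.) Moreover,
$$F\le(1+|y|)f+(1+|y|)^{-2}u\in L^1(\mathbb R^2).$$
Integrating against cutoffs gives $\int a_2'F\ge0$. Letting $p\uparrow1$ gives $\int a_2'\,dv\ge0$.

By (8), this implies $\|\theta*v\|_2^2\le\frac12$. So $v_\infty$ has an $L^2$ density, and $a_2\to b_**v_\infty$ uniformly. Testing with $\psi(y+x/\gamma)$, where $\psi'\in C_c^\infty$, gives
$$\int a_2(y)\,\psi'(y+x/\gamma)\,df=O(1/\gamma).$$
Thus $b_**v_\infty$ vanishes on the support of $v_\infty$, and its derivative vanishes almost everywhere there. Now (8) gives $v_\infty\le\frac12$, and ($*$) gives $v_\infty=q_0$. ∎

### A.2. The kernel

Fix these data and put $M=\max r$. By (6), choose $\ell\ge1$ so that the marginals of all states of $b_0$ give mass less than $\min(s/M,\frac1{10})$ to $\{|t|\ge\ell\}$. Set
$$\zeta=\tfrac12\tanh,\qquad c_1=\frac{\zeta'(4)}{2\ell}<1,\qquad C_1=\frac{4(2\gamma+1)^2}{\sigma^2},\qquad \eta=\min\Big(\frac1{2\kappa},\frac{c_1}{5C_1}\Big).$$
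Choose $\ell'>\ell$ so that these marginals give mass less than $\varepsilon_0$ to $\{|t|\ge\ell'\}$. The small number $\varepsilon_0$ is specified in (P2).

Consider odd continuous kernels that equal $b_0$ on $[0,d]$ and lie between $\eta/2$ and $r$ on $[d,\infty)$. As $d\to\infty$, their states are tight by (6), and all limit points are states of $b_0$ by (2). Fix $d\ge3$ so large that (7) and both tail bounds hold for all states of all these kernels.

Choose a smooth $b_1$ in this class, equal to $\eta$ near $+\infty$, with the following properties:

1. $b_1=r$ on an interval of length $2\ell+2$.
2. For some $t_0$, $b_1(t_0+t)=\eta+\eta\zeta(t/\ell)$ whenever $|t|\le\ell'+3\ell$.
3. $\int_{\mathbb R}(b_1-\eta)e^{\kappa\eta t}\,dt=0$. A tiny bump far out arranges this.
4. $b_1'\ge-C_0$, where $C_0\ge1$ depends only on $b_0$ and $r$.

Let $d_n=d_0+3n$. Given widths $w_n\in(0,\frac12)$, choose $h_n\in C_c^\infty(d_n-1,d_n+1)$ with
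$$h_n(d_n+w_n)-h_n(d_n)=1,\qquad |h_n|\le C,\qquad h_n'\ge-C,\qquad\int h_n(t)\sinh(\kappa\eta t)\,dt=0,$$
where $C$ is absolute. For instance, take a negative bump, followed by a steep rise and a gentle descent. Put
$$b(t)=b_1(t)+\sum_{n\ge1}e^{-3d_n}\big(h_n(t)-h_n(-t)\big).$$
For a large fixed $d_0$, this $C^\infty$ kernel lies in the class and has properties 1–4. It satisfies $|b(t)-\eta|\le Ce^{-3t}$.

**From now on, constants depend neither on the widths $(w_n)$ nor on the state of $b$.** Every state has the following three properties.

**(P1)** *There are points $x_\pm$ with $|x_\pm|\le C$ and $\pm a_1(x_\pm)\ge\sup|a_2|+s$.*

Indeed, $|b|\le r$ gives $|a_2|\le\max(r*v)$. Property 1, its mirror image and the first tail bound give points with $\pm a_1(x_\pm)\ge\max(r*u)-2s$. Now use (7).

**(P2)** *There is $y_0$ with $|y_0|\le C$ and $a_2(y_0)=\eta$, such that the difference quotients of $a_2$ on $[y_0-1,y_0+1]$ are at least $c_1\eta$.*

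By property 2,
$$\pm\big(a_2(t_0\pm2\ell)-\eta\big)\ge\eta/4-2M\varepsilon_0.$$
By properties 2 and 4, the difference quotients on $[t_0-3\ell,t_0+3\ell]$ are at least $\frac95c_1\eta-C_0\varepsilon_0$. So $\varepsilon_0=c_1\eta/(10M+2C_0)$ suffices.

**(P3)** *$|a_1(x)-\eta|\le Ce^{-x}$.*

By (6), $a_1\ge\eta/2$ for $x\ge C$. So by (5), both $u$ and $a_1-\eta=(b-\eta)*u$ are $O(e^{-\kappa\eta x/2})$. Suppose that $a_1-\eta=O(e^{-\tau x})$ with $0<\tau\le1$. Then (5) gives
$$u(x)=\lambda e^{-\kappa\eta x}+O(e^{-(\tau+\kappa\eta)x})\quad\text{on }\mathbb R$$
for some $0<\lambda\le C$. Convolution with $b-\eta$ annihilates the first term, by property 3. Hence $\tau$ improves to $\tau+\kappa\eta$. Finitely many iterations prove (P3).

### A.3. No state is smooth

Suppose that $f$ is a $C^\infty$ state of $b$. We use Echeverría's theorem [9, Theorem 4.9.17]: for a diffusion operator with bounded continuous coefficients, a probability solution of the stationary equation is the one-time law of a stationary weak solution of the associated SDE. Here the SDE is
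$$dX=-\gamma a_1(X)\,dt+\sigma\,dW,\qquad \dot Y=a_1(X)-a_2(Y).$$
We have $|a_1'|\le\kappa M^2$, and $a_2(y)+C_0y$ is nondecreasing. By Gronwall's lemma, for fixed $Y_0$ and $T$, the value $Y_T$ is a Lipschitz function $Y_T(X)$ of the path $X$ in the supremum norm.

**Positivity.** For each $R$ there is $c_R>0$ such that
$$f(z)\ge c_R\qquad(|z|\le R).\tag{9}$$

Fix $z=(x,y)$, and fix $(X_0,Y_0)$ in a ball of mass at least $\frac12$ supplied by (6). Let $\omega_\pm$ go linearly from $X_0$ to $x_\pm$ during $[0,1]$, rest there, and go linearly to $x$ during $[T-1,T]$. By (P1), for a large $T=T(R)$,
$$Y_T(\omega_-)<y-1,\qquad Y_T(\omega_+)>y+1.$$

Put $\omega_\tau=(1-\tau)\omega_-+\tau\omega_+$, and let $\varepsilon>0$ be small. If $\|Z\|_\infty\le c$ with $c$ small, the Lipschitz function $\tau\mapsto Y_T(\omega_\tau+Z)-y$ changes sign on $[0,1]$. It therefore has modulus at most $\varepsilon$ on a set of measure at least $c'\varepsilon$.

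For $Z=\sigma W$, the event $\{\|Z\|_\infty\le c,\ |Z_T|\le\varepsilon\}$ has probability at least $c'\varepsilon$. On the corresponding paths, the density of the law of $X$ with respect to that of $\omega_\tau+Z$ is uniformly bounded below, by Girsanov's and Itô's formulas. Averaging over $\tau$ and over the starting point gives
$$f\big([x-\varepsilon,x+\varepsilon]\times[y-\varepsilon,y+\varepsilon]\big)\ge4c_R\varepsilon^2.$$
This proves (9). The equation shows that $\partial_y(a_2f)$ is smooth, so (9) implies $a_2\in C^1$.

**Concentration at $y_0$.** For $0<w\le1$,
$$v([y_0-w,y_0+w])\ge cw^{1/5}.\tag{10}$$

Take a large constant $N$. Consider the event that $X_0\in[N+1,N+2]$, $|Y_0-y_0|\le\frac12$, and
$$\sigma W_t\ge(2\gamma+1)\eta t-1\qquad(0\le t\le T).$$
It has probability at least $ce^{-C_1\eta^2T}$. To see this, give $\sigma W$ the drift $2(2\gamma+1)\eta$. The event then has probability bounded below uniformly in $T$, using (9). Remove the drift by Girsanov's formula and Cauchy–Schwarz.

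On this event $X_t\ge N+\eta t$, because $a_1\le2\eta$ on $[N-1,\infty)$. As long as $|Y_t-y_0|\le1$, (P2) and (P3) give
$$\tfrac d{dt}|Y_t-y_0|\le-c_1\eta|Y_t-y_0|+Ce^{-N-\eta t}.$$
For large $N$, it follows that $|Y_T-y_0|\le e^{-c_1\eta T}$. Since $Y_T$ has law $v$ and $C_1\eta/c_1\le\frac15$, this proves (10).

**A rise of $a_2$ traps mass.** If $-R\le y_1<y_2\le R$ and $0<\delta\le1$, then
$$a_2(y_2)-a_2(y_1)\ge\delta\quad\Longrightarrow\quad v([y_1,y_2])\ge c_R\delta^4.\tag{11}$$

By (P1) and the Lipschitz bound on $a_1$, there is an interval of length $c\delta$, in a fixed bounded set, on which
$$a_2(y_1)+\delta/4\le a_1\le a_2(y_2)-\delta/4.$$
Let $\psi\ge0$ be a standard bump of height $1$ scaled to this interval. The equation gives
$$\int\psi\,\big[(a_1-a_2)f\big]_{y=y_1}^{y=y_2}\,dx=\int_{y_1}^{y_2}\!\!\int(D\psi''-\gamma a_1\psi')f\,dx\,dy.$$
By (9), the left side is at most $-c_R\delta^2$. The right side is at least $-C\delta^{-2}v([y_1,y_2])$. This proves (11).

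**Conclusion.** Write $w=w_n$. The kernel $b$ rises by $e^{-3d_n}$ across $[t,t+w]$, both for $t=d_n$ and for $t=-d_n-w$. Since $b'\ge-C_0$, for these $t$ and any $y_1<y_2$,
$$a_2(y_2+t+w)-a_2(y_1+t)\ge e^{-3d_n}v([y_1,y_2])-C_0(y_2-y_1+w).\tag{12}$$

Apply (12) with $t=d_n$ to the interval in (10). If $w$ is small enough in terms of $n$, then $a_2$ rises by at least $c_nw^{1/5}$ across
$$J=[y_0+d_n-w,\ y_0+d_n+2w].$$
By (11), $v(J)\ge c_n'w^{4/5}$. Applying (12) to $J$ with $t=-d_n-w$ gives
$$a_2(y_0+2w)-a_2(y_0-2w)\ge c_n''w^{4/5}-4C_0w.$$

The positive constants here are independent of all the widths and of $f$. We may therefore choose each $w_n$ in advance so small that the right side exceeds $nw_n$. Then $a_2$ is not Lipschitz on $[y_0-1,y_0+1]$, which contradicts $a_2\in C^1$. ∎
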